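\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\CCU}{\mathsf{CCU}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}

\title{Polynomially Small Contextual Uncertainty Costs Only\\ $O(\log k)$ Extra Bits for Constant-Round Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In communication with contextual uncertainty, Bob wants to compute $g(x,y)$ while Alice knows only a function $f$ at distance $\delta$ from $g$. Ghazi, Komargodski, Kothari and Sudan showed that for one-way protocols and independent inputs this costs a constant factor. They identified the obstacle to handling interaction as the lack of a canonical form for two-way protocols that varies gradually with the function.

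We construct such a canonical form for bounded-round protocols on independent inputs. As a consequence, fix any number of rounds $r$ and any error slack $\theta>0$. If $g$ has an $r$-round protocol with $k$ bits and $\delta\le c_{r,\theta}/k^r$, then the uncertain players need only $k+O(\log k)$ bits, in the same $r$ rounds and with additional error $\theta$. Neither the threshold nor the cost depends on the length of the inputs. The result extends to search problems and to arbitrary bounded losses.

For functions computed with an unbounded number of rounds, the same method gives $O(k^2)$ bits whenever $\delta\le 1/\mathrm{poly}(k)$. We do not settle whether linear communication is possible for constant $\delta$.
\end{abstract}

\section{Introduction}

A short conversation relies on a large background of shared context, and the participants rarely hold exactly the same version of it. A line of work including \cite{GJS12,JKKS11,CGMS15} asks how much such disagreement costs. Ghazi, Komargodski, Kothari and Sudan \cite{GKKS16} considered disagreement about the purpose of the conversation, that is, about the function being computed.

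Their protocol handles a single message. Interaction raises a new difficulty, because the meaning of each message depends on conventions used in the earlier ones. Two nearly identical functions can have unrelated optimal protocols, and players who each follow their own will not understand one another. The conclusion of \cite{GKKS16} therefore asks for a canonical form of two-way protocols that moves only a little when the function does. This paper gives one, and shows that it can be executed at essentially the cost of the best protocol for a commonly known function.

\paragraph{Model.}
A pair $(x,y)$ is drawn from a known distribution $\mu$. Alice receives $(f,x)$ and Bob receives $(g,y)$, where an adversary chooses $f$ and $g$ subject to $\Pr_\mu[f\ne g]\le\delta$. The players share random coins, and Bob should output $g(x,y)$. We compare their communication with the number $k$ of bits that would suffice if both knew $g$.

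It costs nothing to work in greater generality. A \emph{goal} is a map $u:\cX\times\cY\times\cZ\to[0,1]$, where $u(x,y,z)$ is the loss for outputting $z$ on input $(x,y)$. The distance between two goals is
\[
d(u,v)=\Ex_{(x,y)\sim\mu}\ \max_{z\in\cZ}\,|u(x,y,z)-v(x,y,z)|.
\]
A Boolean function $g$ is the goal with $\cZ=\{0,1\}$ and loss $1$ exactly when $z\neq g(x,y)$. In this case $d$ is the Hamming distance used in \cite{GKKS16}. Search problems are goals as well.

\paragraph{Results.}
Let $\cG^r_{k,\epsilon,\delta}$ be the family of pairs of goals $(u,v)$ such that $d(u,v)\le\delta$ and $v$ has an $r$-round, $k$-bit protocol with expected loss at most $\epsilon$. Let $\CCU^{\mu,r}_{\epsilon}(\cG)$ be the least cost of an $r$-round protocol that has expected loss at most $\epsilon$ under $v$ whenever Alice holds $u$, Bob holds $v$ and $(u,v)\in\cG$. Our main result is the following.

\begin{theorem}\label{thm:main}
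There is an absolute constant $c$ such that the following holds. Let $\mu$ be a product distribution, let $k,r\ge1$ and $\theta\in(0,1)$, and suppose that
\[
\delta\ \le\ \frac{(\theta/(cr))^{10r}}{k^r\,\log|\cZ|}.
\]
Then for every $\epsilon\geq 0$,
\[
\CCU^{\mu,r}_{\epsilon+\theta}(\cG^r_{k,\epsilon,\delta})\ \le\ k+c\,r\log(2kr/\theta).
\]
\end{theorem}

For Boolean functions and fixed $r$ and $\theta$, the cost is $k+O(\log k)$ as soon as $\delta$ is below a constant multiple of $k^{-r}$. The players lose no rounds and no constant factor. Up to the slack $\theta$ and the logarithmic term, they do as well as players who share the function exactly.

The hypothesis does not let the players simply reconcile their functions. For every fixed $\delta>0$, agreeing on a function close to both $f$ and $g$ can take $\Omega(|\cY|)$ bits \cite[Section 3]{GKKS16}, whereas $|\cX|$ and $|\cY|$ do not appear in Theorem~\ref{thm:main}. Our players agree only on the one execution that takes place. What makes this possible is the canonical form of Theorem~\ref{thm:canon}. It assigns to each goal $u$ a distribution $Q_u$ over executions that is nearly optimal for $u$ and satisfies
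\[
\TV(Q_u,Q_v)\le O\Big(\sqrt{k^r\cdot d(u,v)}\Big)
\]
for fixed $r$, $\cZ$ and accuracy.

The threshold in Theorem~\ref{thm:main} decays with the number of rounds. For functions we can remove this dependence at the price of quadratic communication. Let $\cF_{k,\epsilon,\delta}$ be the family of pairs of Boolean functions $(f,g)$ at distance at most $\delta$ such that $g$ has a $k$-bit protocol, with any number of rounds, of error at most $\epsilon$. We drop the superscript $r$ from $\CCU$ when rounds are unrestricted.

\begin{theorem}\label{thm:many}
There is an absolute constant $c$ such that for every product distribution $\mu$, every $k\ge1$, $\theta\in(0,1)$, $\epsilon\geq0$ and every $\delta\le(\theta/2k)^c$,
\[
\CCU^{\mu}_{3\epsilon+\theta}(\cF_{k,\epsilon,\delta})\ \le\ \frac{c\,k\,(k+\log(1/\theta))}{\theta^2}.
\]
\end{theorem}

Neither theorem can hold for all distributions as stated. Indeed, \cite{GKKS16} give correlated $n$-bit inputs with $k=1$ that need $\Omega(\sqrt{\delta n})$ bits under uncertainty. Since Theorem~\ref{thm:main} allows real-valued losses, however, it extends to inputs with bounded mutual information.

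\begin{corollary}\label{cor:corr}
Let $\mu$ be any distribution, let $I$ be the mutual information between the inputs, and put $W=2^{(I+1)/\theta}$. If $\delta\le(\theta/(crW))^{10r}/(k^r\log|\cZ|)$, with $c$ as in Theorem~\ref{thm:main}, then
\[
\CCU^{\mu,r}_{\epsilon+2\theta}(\cG^r_{k,\epsilon,\delta})\ \le\ k+O\big(r(I+1)/\theta+r\log(2kr)\big).
\]
\end{corollary}

These results fall short of a full two-way analogue of the theorem of \cite{GKKS16}, which gives $O(k)$ bits for \emph{constant} $\delta$. All of our bounds require $\delta$ to shrink polynomially with $k$. Our protocols are also not computationally efficient.

\paragraph{Contrast with prior work.}
For one-way protocols, \cite{GKKS16} obtain error $\epsilon+2\delta+\theta$ with $O_\theta(k(1+I))$ bits, for every $\delta$. Converting a $k$-bit interactive protocol into a one-way protocol and applying this result gives $2^{O(k)}(1+I)$ bits. Ghazi and Sudan \cite{GS17} studied the role of shared randomness and strengthened the one-way lower bound. In Section~7 of their paper they ask for bounds on the $r$-round uncertain complexity, noting that nothing nontrivial was known even for $r=2$. Theorem~\ref{thm:main} gives an essentially optimal answer in the regime where it applies. Bedaywi et al.\ \cite{BEHR26} study communication for general utilities when both players know the game. Their concern is finding a protocol in polynomial time, and their protocols use $2^{O(k)}$ bits.

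Several of our tools are borrowed. Combining a stable randomized choice with correlated sampling is a standard route to replicable algorithms \cite{GKM21,BGH23}. The chain-rule argument that conditions on a random number of samples is the pinning lemma \cite{Mon08,RT12}. Distributions that are only approximately protocols appear in direct product and XOR theorems \cite{JPY12,Yu22}, and compressing messages by rejection sampling follows \cite{HJMR10,BR11}. The progress argument behind Theorem~\ref{thm:many} is an information-theoretic version of the protocol of Aho, Ullman and Yannakakis \cite{AUY83}; see also \cite{HJR16}. Our contribution is a representation of protocols that is convex, executable, and of complexity independent of the input length, all at once.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model and collects standard facts. Section~\ref{sec:canon} constructs the canonical form. Section~\ref{sec:run} shows how to execute it under uncertainty, and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:corr}. Section~\ref{sec:many} proves Theorem~\ref{thm:many}. Section~\ref{sec:conc} lists open questions.

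\section{The Uncertain Communication Complexity Model}\label{sec:model}

\subsection{Communication Complexity}

The sets $\cX,\cY,\cZ$ are finite and $|\cZ|\ge2$. We write $(X,Y)$ for the random inputs, and discard elements of $\cX$ and $\cY$ that have probability zero. Except in Corollary~\ref{cor:corr}, $\mu=\mu_X\times\mu_Y$ is a product distribution. Logarithms are in base $2$. We write $D(\cdot\|\cdot)$ for KL divergence and $\TV$ for total variation distance.

An \emph{$r$-round protocol} consists of $r$ possibly empty messages sent alternately, the last one by Alice. Bob then produces the output. The \emph{cost} is the worst-case total number of bits, so a deterministic protocol of cost $k$ has at most $2^k$ transcripts. The inputs consistent with the first $i$ messages form a rectangle $A_i\times B_i$. Conditioned on those messages, $X$ and $Y$ remain independent, and
\begin{equation}\label{eq:rect}
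\Ex\,\log\frac1{\mu(A_i\times B_i)}\le k,
\end{equation}
because the left side is the entropy of the messages.

\subsection{Uncertain Communication Complexity}

\begin{definition}
Let $\cG$ be a family of pairs of goals. Consider $r$-round public-coin protocols in which Alice's input is $(u,X)$ and Bob's is $(v,Y)$. Then $\CCU^{\mu,r}_\epsilon(\cG)$ is the least cost of such a protocol whose output $z$ satisfies $\Ex\,v(X,Y,z)\le\epsilon$ for every $(u,v)\in\cG$. The expectation is over the inputs and the coins.
\end{definition}

For Boolean functions and unrestricted rounds this is the definition of \cite{GKKS16}. Our families contain theirs, since we do not assume that Alice's function has a good protocol.

We use Pinsker's inequality, $\TV(P,Q)\le\sqrt{(\ln 2/2)\,D(P\|Q)}$, and the following elementary facts. Conditional distributions given null events may be defined arbitrarily.

\begin{fact}\label{fact:tv}
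Let $P$ and $Q$ be distributions on the same finite set.
\begin{enumerate}
\item[(a)] For any random variable $C$, we have $\Ex_{C\sim P}\,\TV(P(\cdot|C),Q(\cdot|C))\le2\,\TV(P,Q)$.
\item[(b)] $\Pr_{\omega\sim P}[P(\omega)>2Q(\omega)]\le2\,\TV(P,Q)$.
\item[(c)] If $P$ and $Q$ generate a sequence one term at a time, then $\TV(P,Q)$ is at most the sum, over the steps, of the expected distance under $P$ between their rules for that step.
\end{enumerate}
\end{fact}

\section{A Canonical Form for Bounded-Round Protocols}\label{sec:canon}

\subsection{Overview of the Construction}

A standard way to make an optimizer depend continuously on its objective is to optimize over a convex set and add a relative entropy penalty. The resulting modulus of continuity is governed by the range of the penalty. Public-coin protocols do form a convex set, but a single protocol can take more than $|\cX|$ bits to describe. Regularizing the distribution over protocols directly would therefore give a bound that depends on the input length.

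Instead we record only what happens along one execution. After each message we write down a few random samples from the speaker's side of the current rectangle. We discard the message itself, and we discard the identity of the protocol. Samples mean the same thing to both players whichever protocol produced them. By \eqref{eq:rect}, each sample has relative entropy at most $k$ on average. The distribution of this record is linear in the distribution over protocols, so the possible records form a convex set of small divergence.

The danger is that once the protocol is hidden, the record can no longer be generated by two separated players. The next speaker may need a convention that is correlated with the listener's input. We prevent this by taking more samples in earlier rounds than in later ones. The listener's input is then indistinguishable from one more of the samples she has just supplied, and the next part of the record is too small to say much about a typical one of them.

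\subsection{Conversations and Stable Selection}

An \emph{$r$-round conversation} is a joint distribution $Q$ of $(X,Y,L_1,\dots,L_{r+1})$ in which $(X,Y)\sim\mu$, the \emph{labels} $L_i$ lie in fixed finite sets, and $L_{r+1}\in\cZ$. Steps $1,\dots,r$ belong to the players as in an $r$-round protocol, and step $r+1$ belongs to Bob. We write $W_i$ for the input of the speaker at step $i$ and $\overline W_i$ for that of the listener. The loss of $Q$ under $u$ is $\Ex_Q\,u(X,Y,L_{r+1})$.

\begin{definition}
A conversation $Q$ is \emph{$\eta$-local} if $I(L_i;\overline W_i\mid W_i,L_{<i})\le\eta^2$ for every $i\le r+1$. It is \emph{$(K,\eta)$-short} if
\[
\Pr_Q\big[\,Q(X,Y\mid L_{\le r})>2^K\mu(X,Y)\,\big]\le\eta .
\]
\end{definition}

Locality says that each label can be generated, approximately, by its speaker alone. Shortness says that the labels carry at most $K$ bits about the inputs, however long they are.

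\begin{theorem}[Canonical form]\label{thm:canon}
Fix a product distribution $\mu$, integers $k,r\ge1$ and $\eta\in(0,1/2]$. Put $\Gamma=3(2k/\eta^2)^r\log|\cZ|$. There is a map $u\mapsto Q_u$ from goals to $r$-round conversations, all with the same label sets, such that:
\begin{enumerate}
\item[(i)] $Q_u$ is $\eta$-local and $(k+2\log(2/\eta),\eta)$-short;
\item[(ii)] the loss of $Q_u$ under $u$ exceeds that of the best $r$-round, $k$-bit protocol by at most $\eta$;
\item[(iii)] $\TV(Q_u,Q_v)\le\sqrt{\Gamma\,d(u,v)/\eta}$ for all goals $u,v$.
\end{enumerate}
\end{theorem}

We first isolate two lemmas that will be used again in Section~\ref{sec:many}.

\begin{lemma}\label{lem:short}
Suppose that under $Q$ the labels $L=L_{\le r}$ are a function of the coins and the transcript of a public-coin protocol of cost $k$. Then $Q$ is $(k+2\log(2/\eta),\eta)$-short.
\end{lemma}

\begin{proof}
Let $S$ consist of the coins and the transcript, and let $R_S$ be the corresponding rectangle. Then $Q(X,Y|S)=\mu(X,Y)/\mu(R_S)$. For fixed coins there are at most $2^k$ rectangles, so $\Pr[\mu(R_S)<\eta2^{-k-1}]\le\eta/2$. Given $S$, the expectation of $Q(X,Y|L)/Q(X,Y|S)$ equals $\sum_{(x,y)\in R_S}Q(x,y|L)\le1$. Hence this ratio exceeds $2/\eta$ with probability at most $\eta/2$. Outside these two events, $Q(X,Y|L)\le2^k(2/\eta)^2\mu(X,Y)$.
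\end{proof}

\begin{lemma}\label{lem:select}
Let $\cQ$ be a compact convex set of distributions of $(X,Y,L)$ with $(X,Y)\sim\mu$, where $L$ ranges over a finite set and determines an output in $\cZ$. Suppose that $D(Q\|\mu\times\nu)\le\Gamma$ for all $Q\in\cQ$, for a fixed distribution $\nu$ of full support. For every $\gamma>0$ there is a map $u\mapsto Q_u\in\cQ$ with
\[
\Ex_{Q_u}u\le\min_{Q\in\cQ}\Ex_Q\,u+\gamma
\qquad\text{and}\qquad
\TV(Q_u,Q_v)\le\sqrt{\Gamma\,d(u,v)/\gamma}.
\]
\end{lemma}

\begin{proof}
Put $\beta=\Gamma/\gamma$, and let $Q_u$ minimize
\[
\Psi_u(Q)=D(Q\|\mu\times\nu)+\beta\,\Ex_Q\,u
\]
over $\cQ$. The first claim holds because the divergence term lies in $[0,\Gamma]$.

Up to an additive constant, $\Psi_u(Q)=D(Q\|G)$, where $G$ is proportional to $(\mu\times\nu)\,2^{-\beta u}$. Csisz\'ar's inequality \cite{Csi75} states that if $Q^*$ minimizes $D(\cdot\|G)$ over a convex set, then every $Q$ in the set satisfies $D(Q\|G)\ge D(Q\|Q^*)+D(Q^*\|G)$. Thus
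\[
D(Q_v\|Q_u)\le\Psi_u(Q_v)-\Psi_u(Q_u).
\]
All members of $\cQ$ have input marginal $\mu$, so $|\Psi_u-\Psi_v|\le\beta\,d(u,v)$ on $\cQ$. Since $\Psi_v(Q_v)\le\Psi_v(Q_u)$, we get $D(Q_v\|Q_u)\le2\beta\,d(u,v)$. Pinsker's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:canon}}

Set
\[
M_r=\lceil\log|\cZ|/\eta^2\rceil,\qquad M_{i-1}=\lceil kM_i/\eta^2\rceil\quad(2\le i\le r).
\]
Let $\pi$ be a distribution over deterministic $r$-round protocols of cost at most $k$. Define a conversation $Q^\pi$ as follows.
\begin{enumerate}
\item Draw $\Pi\sim\pi$ and, independently, $(X,Y)\sim\mu$. Run $\Pi$, obtaining messages $t_1,\dots,t_r$ and rectangles $A_i\times B_i$. Let $C_i=A_i$ if Alice sends $t_i$, and $C_i=B_i$ otherwise.
\item For each $i\le r$, draw $m_i$ uniformly from $\{1,\dots,M_i\}$. Let $L_i$ be a list of $m_i$ independent samples from the speaker's marginal conditioned on $C_i$. Fresh randomness is used for each $i$.
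\item Let $L_{r+1}$ be the output of $\Pi$.
\end{enumerate}
The distribution $Q^\pi$ is linear in $\pi$, and there are finitely many choices of $\Pi$. Hence $\cQ=\{Q^\pi\}$ is compact and convex.

For $i\le r$, let $\nu_i$ be the distribution of a list of uniformly random length in $\{1,\dots,M_i\}$ whose entries are drawn from the speaker's unconditioned marginal. Let $\nu_{r+1}$ be uniform on $\cZ$, and let $\nu=\prod_i\nu_i$. Given $(\Pi,t_{\le i})$, the divergence of $L_i$ from $\nu_i$ is at most $M_i\log(1/\mu(A_i\times B_i))$. By \eqref{eq:rect},
\begin{equation}\label{eq:label}
\Ex\,D\big(Q^\pi(L_i\mid\Pi,t_{\le i})\,\big\|\,\nu_i\big)\le kM_i\qquad(i\le r).
\end{equation}

\begin{lemma}\label{lem:div}
$D(Q^\pi\|\mu\times\nu)\le\Gamma$ for every $\pi$.
\end{lemma}

\begin{proof}
By convexity we may assume that $\pi$ is a single protocol. Given $(X,Y)$ the labels are then independent, so by \eqref{eq:label} the divergence is at most $k\sum_iM_i+\log|\cZ|$. We have $M_{i-1}\geq 4M_i$, so $\sum_iM_i\le2M_1$. Also $kM_1\le(2k/\eta^2)^r\log|\cZ|$. The bound follows.
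\end{proof}

The next lemma is the heart of the construction. It holds for every mixture, although the labels do not identify $\Pi$.

\begin{lemma}\label{lem:local}
$Q^\pi$ is $\eta$-local for every $\pi$.
\end{lemma}

\begin{proof}
The label $L_1$ is generated from $(\Pi,W_1)$, and this pair is independent of $\overline W_1$. So the claim holds for $i=1$.

Let $2\le i\le r+1$. The listener at step $i$ spoke at step $i-1$. Put
\[
S=(\Pi,t_{\le i-1}),\qquad V=(W_i,L_{<i-1}),\qquad M=M_{i-1}.
\]
Given $S$, the input $\overline W_i$ is distributed as the listener's marginal conditioned on $C_{i-1}$. It is also independent of $(V,L_i)$ given $S$. Indeed, the two inputs are independent given $S$, and $L_{<i-1}$ and $L_i$ are generated from $(S,W_i)$ and fresh randomness.

Let $U_1,U_2,\dots$ be fresh samples from the same conditional distribution. We may take $L_{i-1}=(U_1,\dots,U_m)$ with $m$ uniform in $\{1,\dots,M\}$. For each $m$, replacing $\overline W_i$ by $U_{m+1}$ preserves the joint distribution with $(V,L_i,U_{\le m})$. By the chain rule,
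\[
I(L_i;\overline W_i\mid W_i,L_{<i})
=\frac1M\sum_{m=1}^MI(L_i;U_{m+1}\mid V,U_{\le m})
\le\frac{I(L_i;U_{\le M+1}\mid V)}{M}
\le\frac{I(L_i;S\mid V)}{M}.
\]
The last step uses that the samples $U_j$ are independent of $L_i$ given $(S,V)$.

If $i=r+1$, the numerator is at most $\log|\cZ|$. If $i\le r$, the pair $(S,V)$ determines $t_i$, so
\[
I(L_i;S\mid V)\le I(L_i;S,V)\le\Ex\,D\big(Q^\pi(L_i\mid\Pi,t_{\le i})\,\big\|\,\nu_i\big)\le kM_i .
\]
In both cases the choice of $M_{i-1}$ makes the quotient at most $\eta^2$.
\end{proof}

Now apply Lemma~\ref{lem:select} to $\cQ$ with $\gamma=\eta$, using Lemma~\ref{lem:div}. This gives (iii). It also gives (ii), because the loss of $Q^\pi$ is the loss of the protocol $\pi$. Locality is Lemma~\ref{lem:local}. Shortness follows from Lemma~\ref{lem:short}, by regarding $\Pi$ and the sampling randomness as public coins. This proves Theorem~\ref{thm:canon}.\qed

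\section{Bounded-Round Communication with Contextual Uncertainty}\label{sec:run}

\subsection{Overview of Protocol}

Alice computes $Q_u$ and Bob computes $Q_v$. Each generates his or her own labels, which locality permits. The labels are far too long to send. However, the players nearly agree on the distribution of the next label given the past. They can therefore draw almost identical lists of candidates without communicating, and the speaker sends only an index into the list.

The lists are exponentially long and will differ in many places. This is harmless, since only the selected entry has to agree. The lengths of the indices add up to the information that the labels carry about the inputs, which is bounded by shortness.

\subsection{Correlated Sampling}

\begin{lemma}[\cite{KT02,Hol09}]\label{lem:cs}
For every finite set there is a public-coin procedure without communication with the following property. Two players holding distributions $\rho$ and $\bar\rho$ on the set obtain $\omega\sim\rho$ and $\bar\omega\sim\bar\rho$ with $\Pr[\omega\ne\bar\omega]\le2\,\TV(\rho,\bar\rho)$.
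\end{lemma}

\begin{lemma}\label{lem:sim}
Fix the label sets, $r\ge1$, $K\ge1$ and $\eta\in(0,1/2]$. There is an $r$-round public-coin protocol of cost $K+O(r\log(2Kr/\eta))$, in which Alice holds $X$ and a conversation $Q^A$ and Bob holds $Y$ and a conversation $Q^B$, with the following guarantee. Suppose that both conversations are $\eta$-local, that $Q^B$ is $(K,\eta)$-short, and that their marginals on $(X,Y,L_{\le r})$ are within distance $\eta$. Then the inputs and Bob's output are jointly within distance $O(r^2\eta)$ of $(X,Y,L_{r+1})$ under $Q^B$.
\end{lemma}

\begin{proof}
Let $Q_i$ and $\overline Q_i$ be the conversations held by the speaker and the listener at step $i$. Define
\[
\kappa_i=Q_i(L_i=\cdot\mid W_i,L_{<i}),\qquad
\rho_i=Q_i(L_i=\cdot\mid L_{<i}),\qquad
\bar\rho_i=\overline Q_i(L_i=\cdot\mid L_{<i}).
\]
If the conditioning event for $\kappa_i$ is null, set $\kappa_i=\rho_i$. Then $\kappa_i$ is always supported within the support of $\rho_i$. For $\ell$ in the support of $\rho_i$, let $c_i(\ell)$ be the least integer $c\ge0$ with $\kappa_i(\ell)\le2^c\rho_i(\ell)$. Put $C=\lceil K+2+r+r\log(1/\eta)\rceil$.

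\paragraph{The protocol.} Round $i\le r$ proceeds as follows.
\begin{enumerate}
\item Using independent instances of Lemma~\ref{lem:cs}, the speaker obtains $\omega_1,\omega_2,\ldots\sim\rho_i$ and the listener obtains $\bar\omega_1,\bar\omega_2,\ldots\sim\bar\rho_i$. The speaker also draws $\xi_1,\xi_2,\dots$ uniformly from $[0,1]$.
\item The speaker privately draws $\ell^*\sim\kappa_i$ and sets $b_i=c_i(\ell^*)$. She finds the least $J$ such that
\[
c_i(\omega_J)=b_i\qquad\text{and}\qquad \xi_J<\frac{\kappa_i(\omega_J)}{2^{b_i}\rho_i(\omega_J)}.
\]
\item If $b_1+\dots+b_i\le C$ and $J\le2^{b_i}(C+1)/\eta^2$, she sends $(b_i,J)$. Otherwise we say that the round \emph{overflows}, and she sends $(0,1)$, resetting $b_i$ to $0$ and $J$ to $1$.
\item The speaker records $L_i=\omega_J$ and the listener records $L_i=\bar\omega_J$.
\end{enumerate}
Finally Bob outputs a sample from $\kappa_{r+1}$. Round $i$ takes $b_i+O(\log(C/\eta))$ bits, so the total cost is $C+O(r\log(C/\eta))$, as claimed.

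\paragraph{Analysis.} Consider the \emph{ideal run}, in which overflows are ignored and the listener is handed $\omega_J$. The real run coincides with it until the first overflow or the first round with $\bar\omega_J\ne\omega_J$.

In the ideal run, given $b_i$, the label $\omega_J$ is distributed as $\kappa_i$ conditioned on $c_i(\cdot)=b_i$. So $L_i\sim\kappa_i$ and $b_i=c_i(L_i)$. Let $P$ be the resulting distribution of the inputs and labels, and put $\sigma=(2r+1)\eta$.

\emph{The ideal run is correct.} We claim that $P$ and $Q_i$ are within $(2i-1)\eta$ on $(X,Y,L_{\le i})$. In the inductive step, passing from $Q_{i-1}$ to $Q_i$ on $(X,Y,L_{<i})$ costs $\eta$. Replacing $Q_i(L_i=\cdot\mid X,Y,L_{<i})$ by $\kappa_i$ costs another $\eta$, by locality and Pinsker's inequality. Hence $P$ is within $\sigma$ of $Q^B$, and within $\sigma$ of $Q^A$ on $(X,Y,L_{\le r})$.

Let $R$ be the distribution of $L_{\le r}$ obtained by drawing each $L_i$ from $\rho_i$. The same induction, without the second loss, shows that $R$ is within $\sigma$ of $Q^B(L_{\le r})$.

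\emph{The selected entries agree.} Let $e(L_{\le i})$ be the probability that $\bar\omega\ne\omega$ given $\omega=L_i$, in one instance of Lemma~\ref{lem:cs} for $(\rho_i,\bar\rho_i)$. The choice of $J$ depends on the instances only through the speaker's samples. Hence round $i$ has a disagreement with probability $\Ex_P\,e(L_{\le i})$. Under $Q_i$, the label $L_i$ given $L_{<i}$ has distribution exactly $\rho_i$. By Fact~\ref{fact:tv}(a),
\[
\Ex_{Q_i}\,e(L_{\le i})\le2\,\Ex_{Q_i}\TV(\rho_i,\bar\rho_i)\le4\eta .
\]
So some round has a disagreement with probability at most $r(4\eta+\sigma)$.

\emph{Overflows are rare.} Write $L=L_{\le r}$. Under $P$, each of the following fails with probability at most the stated amount.
\begin{itemize}
\item $\kappa_i(L_i)\ge\eta\,\rho_i(L_i)$ for all $i\le r$: at most $r\eta$.
\item $P(X,Y,L)\le2Q^B(X,Y,L)$: at most $2\sigma$, by Fact~\ref{fact:tv}(b).
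\item $Q^B(L)\le2R(L)$: at most $3\sigma$, by Fact~\ref{fact:tv}(b) and closeness of $P$ to $Q^B$.
\item $Q^B(X,Y,L)\le2^K\mu(X,Y)\,Q^B(L)$: at most $\eta+\sigma$, by shortness.
\end{itemize}
When all four hold,
\[
\sum_{i\le r}b_i\ \le\ r+r\log\frac1\eta+\sum_{i\le r}\log\frac{\kappa_i(L_i)}{\rho_i(L_i)}
\ =\ r+r\log\frac1\eta+\log\frac{P(X,Y,L)}{\mu(X,Y)R(L)}\ \le\ C .
\]

It remains to bound $J$. Let $w_b$ be the probability under $\kappa_i$ that $c_i(\cdot)=b$. Given $b_i=b$, the index $J$ is geometric with mean $2^b/w_b$. The probability that $b_i\le C$ and $w_{b_i}<\eta/(C+1)$ is at most $\eta$. By Markov's inequality, $J$ exceeds $1/\eta$ times its mean with probability at most $\eta$. So the test on $J$ adds at most $2r\eta$ to the failure probability.

All of these terms sum to $O(r^2\eta)$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:corr}}

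\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=\theta/(c_0r^2)$ for a large absolute constant $c_0$, and take the canonical form of Theorem~\ref{thm:canon}. The players run Lemma~\ref{lem:sim} with $Q^A=Q_u$, $Q^B=Q_v$ and $K=k+2\log(2/\eta)$. For $c\geq 6c_0$, the hypothesis on $\delta$ gives
\[
\delta\le\frac{(\eta/6)^{5r}}{k^r\log|\cZ|}\le\frac{\eta^3}{\Gamma},
\]
so $\TV(Q_u,Q_v)\le\eta$. The loss of $Q_v$ under $v$ is at most $\epsilon+\eta$. The loss of the protocol is therefore at most $\epsilon+\eta+O(r^2\eta)\le\epsilon+\theta$. Its cost is $k+O(r\log(2kr/\theta))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corr}]
Let $w(x,y)=\mu(x,y)/(\mu_X(x)\mu_Y(y))$. We have $\Ex_\mu\log w=I$, and the negative part of $\log w$ has expectation at most $1$. By Markov's inequality, $\Pr_\mu[w>W]\le\theta$.

For a goal $u$, let $\hat u=u\cdot w/W$ where $w\le W$, and $\hat u=0$ elsewhere. For every protocol, its loss for $u$ under $\mu$ lies between $W\hat\epsilon$ and $W\hat\epsilon+\theta$, where $\hat\epsilon$ is its loss for $\hat u$ under $\mu_X\times\mu_Y$. Also, $\hat u$ and $\hat v$ are at distance at most $\delta$ under $\mu_X\times\mu_Y$. Apply Theorem~\ref{thm:main} to $(\hat u,\hat v)$, with $\epsilon/W$ and $\theta/W$ in place of $\epsilon$ and $\theta$.
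\end{proof}

\section{Protocols with Many Rounds}\label{sec:many}

In this section we prove Theorem~\ref{thm:many}. The sample sizes of Section~\ref{sec:canon} grow geometrically with the number of rounds, so we now record only the final rectangle. This record is stable, but neither player can generate it alone. The players instead exchange records of executions in which the other player's input is replaced by a random one. We show that such an exchange reveals information about the true final rectangle, unless the answer is already nearly determined.

Let $k'=k+1$, $\gamma=\theta/10$ and $M=T=\lceil k'/\gamma^2\rceil$. We consider deterministic protocols of cost at most $k'$ whose transcript determines the output bit. Any $k$-bit protocol becomes one of these when Bob announces his output.

\subsection{Recording the Final Rectangle}

Let $\pi$ be a distribution over such protocols. Draw $\Pi\sim\pi$ and run it on $(X,Y)$. Let $S$ consist of $\Pi$ and its transcript, with rectangle $A\times B$ and output $o(S)$. Draw $m$ uniformly from $\{1,\dots,M\}$, and draw $U_1,\dots,U_m$ independently from $\mu_X$ conditioned on $A$. The \emph{record} is $\Lambda=(o(S),U_1,\dots,U_m)$, and we write $o(\Lambda)$ for its first entry. Let $\cN$ be the compact convex set of all distributions of $(X,Y,\Lambda)$ that arise in this way.

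\begin{lemma}\label{lem:leaf}
Every $N\in\cN$ satisfies $I(X;Y\mid\Lambda)\le\gamma^2$. Moreover, there is a map $f\mapsto N_f\in\cN$ such that $\TV(N_f,N_g)\le\sqrt{(Mk'+1)\,d(f,g)/\gamma}$, and such that $\Pr_{N_g}[o(\Lambda)\ne g(X,Y)]\le\epsilon+\gamma$ whenever $g$ has a $k$-bit protocol of error at most $\epsilon$.
\end{lemma}

\begin{proof}
Given $S$, the input $X$ is one more sample like the $U_j$, and it is independent of $Y$. As in Lemma~\ref{lem:local},
\[
I(X;Y\mid\Lambda)=\frac1M\sum_{m=1}^MI(U_{m+1};Y\mid o(S),U_{\le m})\le\frac{I(S;Y\mid o(S))}{M}\le\frac{k'}{M}\le\gamma^2 .
\]
Let $\nu$ generate a uniform bit, a uniform length, and samples from $\mu_X$. As in Lemma~\ref{lem:div}, $D(N\|\mu\times\nu)\le Mk'+1$. Now apply Lemma~\ref{lem:select}.
\end{proof}

\subsection{The Conversation}

For $N\in\cN$, write $N(\cdot|x,y)$ for the distribution of the record given the inputs. We define a conversation $Q[N]$ with $T$ stages of two rounds each. Let $V_t$ be the list of labels in the first $t$ stages. Starting from $p_0=\mu_X$ and $q_0=\mu_Y$, stage $t$ is as follows.
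\begin{enumerate}
\item Bob draws $\tilde x_t\sim p_{t-1}$ and $\Lambda^B_t\sim N(\cdot|\tilde x_t,Y)$. His label is $(\tilde x_t,\Lambda_t^B)$.
\item Alice draws $\tilde y_t\sim q_{t-1}$ and $\Lambda^A_t\sim N(\cdot|X,\tilde y_t)$. Her label is $(\tilde y_t,\Lambda_t^A)$.
\item Both update
\[
p_t(x)\propto\mu_X(x)\prod_{s\le t}N(\Lambda^A_s|x,\tilde y_s),\qquad
q_t(y)\propto\mu_Y(y)\prod_{s\le t}N(\Lambda^B_s|\tilde x_s,y).
\]
\end{enumerate}
Bob's output will be a function of $V_T$, chosen in Lemma~\ref{lem:progress}. By Bayes' rule, $(X,Y)$ given $V_t$ has distribution $p_t\times q_t$. This remains true if $\tilde x_t$ and $\tilde y_t$ are drawn by any other rule that depends only on $V_{t-1}$.

\begin{lemma}\label{lem:stable}
For every $\eta\in(0,1/2]$, the conversation $Q[N]$ is $\eta$-local and $(2Tk'+2\log(2/\eta),\eta)$-short. For $N,N'\in\cN$, the marginals of $Q[N]$ and $Q[N']$ on $(X,Y,V_T)$ are within distance $10T^2\,\TV(N,N')$.
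\end{lemma}

\begin{proof}
Each label is generated from its speaker's input and the earlier labels, which gives locality.

For shortness, generate each label as follows. Public coins choose a fresh $\Pi\sim\pi$ and the point $\tilde x_t$ or $\tilde y_t$. The speaker sends the transcript of $\Pi$ on this point and her own input. Public coins then produce the record. This is a public-coin protocol of cost $2Tk'$, so Lemma~\ref{lem:short} applies.

For the last claim let $\tau=\TV(N,N')$, and let $p'_t,q'_t$ be given by the update formulas with $N'$ in place of $N$. Let $\hat Q$ be the process that draws the records from $N'$, but draws $\tilde x_t$ and $\tilde y_t$ from $p_{t-1}$ and $q_{t-1}$.

Under $Q[N]$, both $(\tilde x_t,Y)$ and $(X,\tilde y_t)$ have distribution $\mu$. So Fact~\ref{fact:tv}(c) gives $\TV(Q[N],\hat Q)\le2T\tau$. Under $\hat Q$, the conditional distributions of $X$ and $Y$ given $V_t$ are $p'_t$ and $q'_t$. By Fact~\ref{fact:tv}(a),
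\[
\Ex_{\hat Q}\TV(p_t,p'_t)\le4T\tau\qquad\text{and}\qquad\Ex_{\hat Q}\TV(q_t,q'_t)\le4T\tau .
\]
A second use of Fact~\ref{fact:tv}(c) gives $\TV(\hat Q,Q[N'])\le8T^2\tau$.
\end{proof}

\begin{lemma}\label{lem:progress}
Suppose that $\Pr_N[o(\Lambda)\ne g(X,Y)]\le\epsilon'$. Then under $Q[N]$ some function of $V_T$ equals $g(X,Y)$ except with probability $3\epsilon'+6\gamma$.
\end{lemma}

\begin{proof}
Let $\pi$ be a mixture that gives rise to $N$. Let $S$ consist of a fresh $\Pi\sim\pi$ and its transcript on $(X,Y)$. Let $\Lambda\sim N(\cdot|X,Y)$ be a fresh record. Given $(X,Y)$, the variables $S$, $\Lambda$ and $V_T$ are independent.

Since $\Pi$ is independent of $V_T$, we have $I(S;V_T)\le k'$. By the chain rule there is a stage $t$ such that, with $V=V_{t-1}$,
\begin{equation}\label{eq:stall}
I(S;\Lambda^A_t\mid V)\le\gamma^2\qquad\text{and}\qquad I(S;\Lambda^B_t\mid V)\le\gamma^2 .
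\end{equation}
Conditioning on a message that one player computes from her own input and the earlier messages cannot increase the mutual information between the inputs. This also holds given $\Lambda$. So Lemma~\ref{lem:leaf} gives
\begin{equation}\label{eq:prod}
I(X;Y\mid\Lambda,V)\le\gamma^2 .
\end{equation}

Fix a value of $V$, and write $p=p_{t-1}$ and $q=q_{t-1}$. Let $w$ and $n$ be the conditional distributions of $S$ and $\Lambda$. For $\lambda$ in the support of $n$, put
\[
a_\lambda(x)=\frac{\Ex_{y\sim q}N(\lambda|x,y)}{n(\lambda)},\qquad
b_\lambda(y)=\frac{\Ex_{x\sim p}N(\lambda|x,y)}{n(\lambda)} .
\]
For $s$ in the support of $w$, with rectangle $A\times B$, put
\[
F_A(s,\lambda)=\Ex_{x\sim p}[a_\lambda(x)\mid x\in A],\qquad
F_B(s,\lambda)=\Ex_{y\sim q}[b_\lambda(y)\mid y\in B].
\]
Then $(S,\Lambda_t^A)$ has conditional distribution $w(s)n(\lambda)F_A(s,\lambda)$, and $(S,\Lambda^B_t)$ has conditional distribution $w(s)n(\lambda)F_B(s,\lambda)$. By \eqref{eq:stall} and Pinsker's inequality,
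\begin{equation}\label{eq:flat}
\Ex_V\sum_{s,\lambda}w(s)n(\lambda)\big(|F_A-1|+|F_B-1|\big)\le4\gamma .
\end{equation}

By \eqref{eq:prod}, the conditional distribution of $(X,Y,\Lambda)$ is within $\ell_1$ distance $2\gamma$ of
\[
n(\lambda)\,p(x)a_\lambda(x)\,q(y)b_\lambda(y),
\]
on average over $V$. Now $S$ is obtained from $(X,Y)$ and an independent protocol, and each of its values is a rectangle. Hence the conditional distribution of $(S,\Lambda)$ is within average $\ell_1$ distance $2\gamma$ of $w(s)n(\lambda)F_AF_B$.

Nonnegative numbers satisfy $F_AF_B\ge1-|F_A-1|-|F_B-1|$. Put $\alpha=\Pr[o(S)=1\mid V]$, which also equals $\Pr[o(\Lambda)=1\mid V]$. Summing over the pairs $(s,\lambda)$ with different outputs and using \eqref{eq:flat}, we get
\[
\Pr[o(S)\ne o(\Lambda)]\ \ge\ \Ex_V\big[2\alpha(1-\alpha)\big]-6\gamma .
\]
The left side is at most $2\epsilon'$, because each of the two outputs differs from $g(X,Y)$ with probability at most $\epsilon'$.

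Let Bob output the more likely value of $o(S)$ given $V$. It differs from $o(S)$ with probability
\[
\Ex_V\min(\alpha,1-\alpha)\le\Ex_V[2\alpha(1-\alpha)]\le2\epsilon'+6\gamma .
\]
So it differs from $g(X,Y)$ with probability at most $3\epsilon'+6\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}

Let $\eta=\gamma/(c_0T^2)$ for a large absolute constant $c_0$. The players run Lemma~\ref{lem:sim} with $r=2T$, $Q^A=Q[N_f]$, $Q^B=Q[N_g]$ and $K=2Tk'+2\log(2/\eta)$. The output in $Q^B$ is the one given by Lemma~\ref{lem:progress}, and the output in $Q^A$ may be taken to be constant.

By Lemmas~\ref{lem:leaf} and~\ref{lem:stable}, the hypotheses of Lemma~\ref{lem:sim} hold provided that
\[
10T^2\sqrt{(Mk'+1)\,\delta/\gamma}\le\eta .
\]
The quantities $T$, $M$, $1/\gamma$ and $1/\eta$ are all bounded by fixed powers of $2k/\theta$. So this condition follows from $\delta\le(\theta/2k)^c$ for a suitable absolute constant $c$.

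The error is at most $3(\epsilon+\gamma)+6\gamma+O(T^2\eta)\le3\epsilon+\theta$. The cost is
\[
2Tk'+O\big(T\log(2k/\theta)\big)=O\big(k(k+\log(1/\theta))/\theta^2\big).
\]
This proves the theorem.\qed

\section{Conclusion and Future Directions}\label{sec:conc}

For independent inputs and a bounded number of rounds, players whose goals differ by a polynomially small amount can communicate almost exactly as efficiently as players who share the goal. The reason is that a nearly optimal execution can be chosen as a stable function of the goal, with a modulus of continuity that does not depend on the input length.

The main question left open is whether $O(k)$ bits suffice for constant $\delta$. Our protocol needs the two canonical conversations to be close in total variation. At constant distance we have no such guarantee, so the players would need a way to proceed while agreeing on their labels only approximately.

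A second question is whether the factor $k^r$ in Theorem~\ref{thm:canon} can be replaced by a fixed polynomial in $k$. This factor enters only through the sample sizes needed in Lemma~\ref{lem:local}. By Lemma~\ref{lem:sim}, such an improvement would lower the bound of Theorem~\ref{thm:many} to $O(k\log k)$ and extend it to search problems.

Finally, for correlated inputs, Corollary~\ref{cor:corr} requires $\delta$ to be exponentially small in $I$, while the lower bound of \cite{GKKS16} disappears once $\delta$ is below $1/I$. It would be interesting to know at which point uncertainty becomes nearly free for such inputs.

\begin{thebibliography}{GKKS16}

\bibitem[AUY83]{AUY83} A.~V. Aho, J.~D. Ullman and M.~Yannakakis. On notions of information transfer in VLSI circuits. In \emph{STOC}, 1983.

\bibitem[BEHR26]{BEHR26} M.~Bedaywi, S.~Emmons, N.~Haghtalab and S.~Russell. Computationally efficient collaborative communication via regularity-based coarsening. arXiv:2608.05327, 2026.

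\bibitem[BGH+23]{BGH23} M.~Bun, M.~Gaboardi, M.~Hopkins, R.~Impagliazzo, R.~Lei, T.~Pitassi, S.~Sivakumar and J.~Sorrell. Stability is stable: connections between replicability, privacy, and adaptive generalization. In \emph{STOC}, 2023.

\bibitem[BR11]{BR11} M.~Braverman and A.~Rao. Information equals amortized communication. In \emph{FOCS}, 2011.

\bibitem[CGMS15]{CGMS15} C.~L. Canonne, V.~Guruswami, R.~Meka and M.~Sudan. Communication with imperfectly shared randomness. In \emph{ITCS}, 2015.

\bibitem[Csi75]{Csi75} I.~Csisz\'ar. $I$-divergence geometry of probability distributions and minimization problems. \emph{Annals of Probability}, 3(1), 1975.

\bibitem[GJS12]{GJS12} O.~Goldreich, B.~Juba and M.~Sudan. A theory of goal-oriented communication. \emph{Journal of the ACM}, 59(2), 2012.

\bibitem[GKKS16]{GKKS16} B.~Ghazi, I.~Komargodski, P.~Kothari and M.~Sudan. Communication with contextual uncertainty. In \emph{SODA}, 2016. arXiv:1504.04813.

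\bibitem[GKM21]{GKM21} B.~Ghazi, R.~Kumar and P.~Manurangsi. User-level differentially private learning via correlated sampling. In \emph{NeurIPS}, 2021.

\bibitem[GS17]{GS17} B.~Ghazi and M.~Sudan. The power of shared randomness in uncertain communication. In \emph{ICALP}, 2017. arXiv:1705.01082.

\bibitem[HJMR10]{HJMR10} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan. The communication complexity of correlation. \emph{IEEE Transactions on Information Theory}, 56(1), 2010.

\bibitem[HJR16]{HJR16} P.~Harsha, R.~Jain and J.~Radhakrishnan. Partition bound is quadratically tight for product distributions. In \emph{ICALP}, 2016.

\bibitem[Hol09]{Hol09} T.~Holenstein. Parallel repetition: simplification and the no-signaling case. \emph{Theory of Computing}, 5, 2009.

\bibitem[JKKS11]{JKKS11} B.~Juba, A.~T. Kalai, S.~Khanna and M.~Sudan. Compression without a common prior: an information-theoretic justification for ambiguity in language. In \emph{ICS}, 2011.

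\bibitem[JPY12]{JPY12} R.~Jain, A.~Pereszl\'enyi and P.~Yao. A direct product theorem for bounded-round public-coin randomized communication complexity. In \emph{FOCS}, 2012. arXiv:1201.1666.

\bibitem[KT02]{KT02} J.~Kleinberg and \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields. \emph{Journal of the ACM}, 49(5), 2002.

\bibitem[Mon08]{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{European Transactions on Telecommunications}, 19(4), 2008.

\bibitem[RT12]{RT12} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{SODA}, 2012.

\bibitem[Yu22]{Yu22} H.~Yu. Strong XOR lemma for communication with bounded rounds. In \emph{FOCS}, 2022. arXiv:2208.11152.

\end{thebibliography}

\end{document}
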